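# Normally hyperbolic invariant manifolds from a two-point boundary value problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Capiński and Zgliczyński that derives a smooth normally hyperbolic invariant torus, its center-stable and center-unstable manifolds, and their fibers from covering, rate and backward cone conditions. The theorem is not perturbative and allows noninvertible maps. We parameterize finite trajectories by the initial value of one group of coordinates and the final value of the other. Freezing either value gives a disc. A single identity bounds the derivatives of all such discs, and two mean value inequalities identify their limits. All constants of the original theorem are retained.

## 1. Introduction

In this paper we give a short proof of the main theorem of Capiński and Zgliczyński [2, Theorem 16] on normally hyperbolic invariant manifolds. The theorem produces four objects: a center-stable manifold, a center-unstable manifold, and their two families of fibers. Our proof has three features: 1) all four objects come from one boundary value problem, 2) their smoothness of every order comes from one application of the chain rule, 3) no sequence of graphs has to be shown to be Cauchy, and no fixed point is sought in a function space.

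The classical theory is due to Fenichel [6] and to Hirsch, Pugh and Shub [8]. The usual proofs obtain a Lipschitz manifold from a contracting graph transform and then show separately that it is differentiable. For diffeomorphisms, Berger and Bounemoura [1] replace contraction by compactness. They recover $C^1$ smoothness from tangent cones, and higher smoothness by lifting the map to a Grassmannian bundle. The proof in [2] uses two graph transforms, four convergence arguments, and a theory of higher order cones with separate propagation theorems for the stable and unstable cases.

The tools that we use instead are known. The boundary value problem is Shilnikov's [12]. The closest model for our argument is the book of Shilnikov, Shilnikov, Turaev and Chua [13, Chapters 4 and 5], where maps in cross form and boundary value problems yield invariant tori, center manifolds and foliations. Symmetric treatments of the two time directions for noninvertible maps were given by McGehee and Sander [11], Chaperon [3], Chen [4] and MacDonald [9]. Obtaining a $C^k$ limit from uniform $C^{k+1}$ bounds is the idea of Lanford's proof of the center manifold theorem [10, Section 2]. The collapse of a block to a sphere in Appendix A comes from Conley index theory [5].

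Our contribution is to fit these tools to the exact hypotheses of [2]. The ten rate constants of [2] are five constants evaluated in two splittings of the coordinates. In each splitting, on the universal cover, the trajectories of a given length are parameterized by a convex set. Estimates for tangent vectors therefore integrate to two inequalities valid for *any* two trajectories. Two inequalities in two splittings give four estimates, one for each of the four objects.

One clause of the theorem, the injectivity of the map on the center-unstable manifold, needs a precise reading for points that are mapped out of the domain. We prove it in both of its natural readings and show by an example that a qualification is necessary. We do not discuss the extension to vector bundles outlined in [2, Section 11].

Section 2 fixes the notation and Section 3 states the theorem. Sections 4 and 5 contain the estimates, from which Sections 6–10 deduce the theorem. The boundary value problem is solved in Appendix A. Appendices B and C justify a remark and the example, and are not needed for the theorem.

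## 2. Preliminaries

### 2.1. Notations

Vectors carry the Euclidean norm, and linear and multilinear maps carry the operator norm. For a square matrix we put $m(A)=\min_{\|v\|=1}\|Av\|$, so that $m(A+A')\ge m(A)-\|A'\|$.

For a matrix-valued function $G$, the interval enclosure $[G(U)]$ consists of the matrices each of whose entries lies between the infimum and the supremum on $U$ of the same entry of $G$. It contains all averages of values of $G$ on $U$. We write $m[G(U)]$ for the infimum of $m$ over $[G(U)]$.

When two points or two trajectories are compared, $\Delta$ denotes the difference of their coordinates. On a torus, $\|\Delta\lambda\|$ is the flat distance.

Smoothness on a closed domain means that the derivatives extend continuously to the boundary. Our domains are locally convex, so by Whitney's theorem this is equivalent to the existence of a smooth extension. The implicit function theorem is applied to such extensions.

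### 2.2. Two classical theorems

**Hadamard's theorem** [7]. A $C^1$ map $g:\mathbb R^c\to\mathbb R^c$ with $\inf m(Dg)>0$ is a diffeomorphism.

**The Arzelà–Ascoli theorem.** Let $w_n$ be $C^{k+1}$ functions on a closed convex set with nonempty interior in a Euclidean space. Suppose that they are bounded at one point and that their derivatives of orders $1,\dots,k+1$ are uniformly bounded. Then a subsequence converges locally uniformly to a $C^k$ function.

## 3. Main results

### 3.1. Definitions and setup

Let $\Lambda=(\mathbb R/\mathbb Z)^c$. Fix positive numbers $R_\Lambda\le\frac12$, $R$ and $L$ with $2R/R_\Lambda<L<1$. Let $B_u\subset\mathbb R^u$ and $B_s\subset\mathbb R^s$ be the open balls of radius $R$ about zero, and put

$$D=\Lambda\times\overline B_u\times\overline B_s,\qquad D^-=\Lambda\times\partial B_u\times B_s,\qquad D^+=\Lambda\times\overline B_u\times\partial B_s .$$

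Points are written $z=(\lambda,x,y)$, and $P(z)=\{z'\in D:\|\Delta\lambda\|\le R_\Lambda/2\}$. We study a $C^{k+1}$ map $f:D\to\Lambda\times\mathbb R^u\times\mathbb R^s$, where $k\ge1$.

We split the coordinates into two groups, $z=(p,q)$, and choose a slope $M$. Writing

$$Df=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix}=\begin{pmatrix}\partial_pf_p&\partial_qf_p\\ \partial_pf_q&\partial_qf_q\end{pmatrix},$$

we define

$$\begin{aligned}
\xi_1&=\inf_D\big(m(A_{11})-M\|A_{12}\|\big),&\qquad \mu_1&=\sup_D\big(\|A_{22}\|+M^{-1}\|A_{21}\|\big),\\
\xi_2&=\inf_D\big(m(A_{11})-M^{-1}\|A_{21}\|\big),&\qquad \mu_2&=\sup_D\big(\|A_{22}\|+M\|A_{12}\|\big),
\end{aligned}$$

$$\xi_{1,P}=\inf_{z\in D}m[A_{11}(P(z))]-M\sup_D\|A_{12}\|.$$

Two splittings are used. They give exactly the constants of [2], under the following names.

| Splitting | $p$ | $q$ | $M$ | $\xi_1$ | $\xi_{1,P}$ | $\xi_2$ | $\mu_1$ | $\mu_2$ |
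|---|---|---|---|---|---|---|---|---|
| I | $x$ | $(\lambda,y)$ | $1/L$ | $\xi_{u,1}$ | $\xi_{u,1,P}$ | $\xi_{u,2}$ | $\mu_{cs,1}$ | $\mu_{cs,2}$ |
| II | $(\lambda,x)$ | $y$ | $L$ | $\xi_{cu,1}$ | $\xi_{cu,1,P}$ | $\xi_{cu,2}$ | $\mu_{s,1}$ | $\mu_{s,2}$ |

**Definition 1.** The *rate conditions of order $k$* require that the six constants $\xi$ be positive, that

$$\mu_{s,1}<1<\xi_{u,1,P},\tag{1}$$

and that for $2\le j\le k+1$

$$\begin{aligned}
\mu_{cs,1}&<\xi_{u,1,P},&\qquad \mu_{cs,2}&<\xi_{u,1},&\qquad \mu_{cs,1}^{\,j}&<\xi_{u,2},\\
\mu_{s,1}&<\xi_{cu,1,P},&\qquad \mu_{s,2}&<\xi_{cu,1}^{\,j},&\qquad \mu_{s,1}&<\xi_{cu,2}.
\end{aligned}\tag{2}$$

The stable and unstable cones at $z$ are

$$J_s(z)=\{z':\|\Delta(\lambda,x)\|\le L^{-1}\|\Delta y\|\},\qquad J_u(z)=\{z':\|\Delta(\lambda,y)\|\le L^{-1}\|\Delta x\|\}.$$

**Definition 2.** The *backward cone conditions* require that, whenever $z,z',f(z),f(z')\in D$,

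$$f(z')\in J_s(f(z))\ \Longrightarrow\ z'\in J_s(z).$$

**Definition 3.** The *covering conditions* require the following for each $z\in D$, with $U=J_u(z)\cap D$. There are a point $\lambda^*\in\Lambda$, a linear map $S$ of $\mathbb R^u$ with $\|Sx\|>R$ on $\partial B_u$, and a homotopy

$$h_\alpha:U\to\{\lambda:\|\lambda-\lambda^*\|<R_\Lambda\}\times\mathbb R^u\times\mathbb R^s,\qquad\alpha\in[0,1],$$

from $h_0=f|_U$ to $h_1(\lambda,x,y)=(\lambda^*,Sx,0)$, such that for all $\alpha$

$$h_\alpha(U\cap D^-)\cap D=\emptyset,\qquad h_\alpha(U)\cap D^+=\emptyset .$$

Since $z\in U$, these conditions imply $f(D)\cap D^+=\emptyset$.

A *trajectory* of $f$ will always mean a finite or infinite sequence of points **of $D$** with $z_{i+1}=f(z_i)$. A forward trajectory of $z=z_0$ is indexed by all $i\ge0$, and a backward trajectory by all $i\le0$.

**Definition 4.** The sets $W^{cs}$, $W^{cu}$ and $\Lambda^*$ consist of the points that have a forward, a backward and a two-sided infinite trajectory, respectively.

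For $z\in W^{cs}$, the *stable fiber* $W^s_z$ consists of the points $z'\in W^{cs}$ with $z_i'\in J_s(z_i)$ for all $i\ge0$.

For $z\in W^{cu}$, the *unstable fiber* $W^u_z$ consists of the points $z'\in W^{cu}$ with $z'_i\in J_u(z_i)$ for all $i\le0$ and all backward trajectories of $z$ and $z'$.

### 3.2. The main theorem

**Theorem 5.** *Suppose that the $C^{k+1}$ map $f$, $k\ge1$, satisfies the covering conditions, the rate conditions of order $k$ and the backward cone conditions. Then:*

*(i) $W^{cs}$ and $W^{cu}$ are the graphs of $C^k$ functions*

$$w^{cs}:\Lambda\times\overline B_s\to\overline B_u,\qquad w^{cu}:\Lambda\times\overline B_u\to\overline B_s,$$

*with Lipschitz constant $L$.*

*(ii) The map $f$ is injective on $W^{cu}\cap f^{-1}(D)$, so each point of $W^{cu}$ has exactly one backward trajectory. If the implication in Definition 2 also holds for points whose images leave $D$, then $f$ is injective on all of $W^{cu}$.*

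*(iii) $W^{cs}$ and $W^{cu}$ meet transversally. Their intersection is $\Lambda^*$, and it is the graph of a $C^k$ function $\chi:\Lambda\to\overline B_u\times\overline B_s$ with Lipschitz constant $\sqrt2L/\sqrt{1-L^2}$.*

*(iv) The fibers $W_z^s$ and $W^u_z$ form invariant foliations of $W^{cs}$ and $W^{cu}$. They are the graphs of $C^k$ functions*

$$w^s_z:\overline B_s\to\Lambda\times\overline B_u,\qquad w^u_z:\overline B_u\to\Lambda\times\overline B_s,$$

*with Lipschitz constant $1/L$.*

*(v) The fibers are characterized by their rates of convergence as $n\to\infty$:*

$$W^s_z=\{z'\in W^{cs}:\|\Delta z_n\|=O(\mu_{s,1}^{\,n})\},\qquad W^u_z=\{z'\in W^{cu}:\|\Delta z_{-n}\|=O(\xi_{u,1,P}^{-n})\}.$$

In (v) the distances tend to zero, so the compared points eventually lie in a common chart, as [2] requires.

### 3.3. Comments on the inequalities and an example

By (1) and (2), in **both** splittings we have

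$$\mu_1<\xi_{1,P}\le\xi_1,\qquad \mu_2<\xi_1^{\,j},\qquad \mu_1^{\,j}<\xi_2\qquad(2\le j\le k+1).\tag{3}$$

This is why one argument serves for the manifolds and for their fibers.

**Remark 6.** The functions in Theorem 5 are in fact $C^{k+1}$, as the classical theory [8] suggests. The short additional argument is in Appendix B.

In [2], injectivity is asserted on all of $W^{cu}$. The proof there [2, Lemma 49] applies the backward cone implication without requiring the images to lie in $D$, which is the second case of (ii). If Definition 2 is taken literally, the restriction in the first case cannot be dropped.

**Example 7.** Take $c=u=s=1$, $L=\frac12$ and $R_\Lambda=\frac1{200}$, which is an admissible radius in [2]. Let $\beta$ be a smooth 1-periodic function of mean one that vanishes on $[0,\frac12]$ and is positive on $(\frac12,1)$. Let $\phi$ be the circle map with $\phi(0)=0$ and $\phi'=6R+(1-6R)\beta$, and put

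$$f(\lambda,x,y)=\big(\phi(\lambda)+v\cos2\pi\lambda,\ \gamma v,\ 0\big),\qquad v=x+\tfrac R2\cos4\pi\lambda .$$

For small $R$ and then large $\gamma$, Definitions 1–3 are satisfied (Appendix C). By (i), $W^{cu}=D\cap\{y=0\}$. Its points $(0,R,0)$ and $(\frac12,R,0)$ have the same image $(\frac32R,\frac32\gamma R,0)$, which lies outside $D$.

From now on the assumptions of Theorem 5 are in force.

## 4. Cone evolution

The universal cover $\widetilde D=\mathbb R^c\times\overline B_u\times\overline B_s$ of $D$ is convex. Fix a lift $F:\widetilde D\to\mathbb R^{c+u+s}$ of $f$. Its derivatives of orders $1,\dots,k+1$ are periodic in $\lambda$, hence bounded. Trajectories of $F$ are understood to lie in $\widetilde D$. Cones in the cover are given by the same formulas as before.

**Lemma 8.** *Let $p'=A_{11}p+A_{12}q$ and $q'=A_{21}p+A_{22}q$, for any matrices satisfying*

$$m(A_{11})-M\|A_{12}\|\ \ge\ \xi\ >\ \mu\ \ge\ \|A_{22}\|+M^{-1}\|A_{21}\|.$$

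*(a) If $\|q\|\le M\|p\|$, then $\|p'\|\ge\xi\|p\|$ and $\|q'\|\le(\mu/\xi)M\|p'\|$.*

*(b) If $\|q\|\ge M\|p\|$, then $\|q'\|\le\mu\|q\|$.*

**Proof.** Both parts follow from $\|p'\|\ge m(A_{11})\|p\|-\|A_{12}\|\|q\|$ and $\|q'\|\le\mu\max(\|q\|,M\|p\|)$. ∎

We apply the lemma first to tangent vectors and then to pairs of points. In each splitting put $\theta=\mu_1/\xi_1<1$.

**Corollary 9.** *Let $z_0,\dots,z_n$ be a trajectory of $F$, and let $\dot z_{i+1}=DF(z_i)\dot z_i$. In either splitting:*

*(a) if $\dot q_0=0$, then $\|\dot p_0\|\le\xi_1^{-n}\|\dot p_n\|$ and $\|\dot q_n\|\le\theta M\|\dot p_n\|$;*

*(b) if $\dot p_n=0$, then $\|\dot p_0\|\le M^{-1}\|\dot q_0\|$ and $\|\dot q_n\|\le\mu_1^n\|\dot q_0\|$.*

**Proof.** For (a), iterate Lemma 8(a) with $\xi=\xi_1$ and $\mu=\mu_1$. In (b) we have $\|\dot q_i\|\ge M\|\dot p_i\|$ for every $i$, since otherwise Lemma 8(a) would give $\dot p_n\ne0$. Now iterate Lemma 8(b). ∎

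**Corollary 10.** *Let $z,z'\in\widetilde D$.*

*(a) If $z'\in J_u(z)$, then $F(z')\in J_u(F(z))$ and $\|F_x(z')-F_x(z)\|\ge\xi_{u,1,P}\|\Delta x\|$.*

*(b) If $z'\in J_s(z)$, then $\|F_y(z')-F_y(z)\|\le\mu_{s,1}\|\Delta y\|$.*

*The same statements hold for $f$ on $D$.*

**Proof.** In both cases $\|\Delta\lambda\|\le2R/L<R_\Lambda$. Hence the segment from $z$ to $z'$ projects into the set $P$ of its midpoint. The average of $DF$ over this segment sends $z'-z$ to $F(z')-F(z)$, and it satisfies the assumption of Lemma 8 with $\xi=\xi_{1,P}$ and $\mu=\mu_1$. Use Lemma 8(a) in splitting I and Lemma 8(b) in splitting II. For points of $D$, take lifts that realize their distance and note that projection does not increase $\|\Delta\lambda\|$. ∎

## 5. Discs

The construction rests on the following boundary value problem.

**Lemma 11.** *In either splitting, for every $n\ge0$ and $(p,q)\in\widetilde D$ there is exactly one trajectory $z_0,\dots,z_n$ of $F$ with*

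$$q_0=q,\qquad p_n=p.$$

*It is a $C^{k+1}$ function of $(p,q)$.*

The proof is in Appendix A. We denote the two remaining boundary values of this trajectory by

$$p_0=V_n(p,q),\qquad q_n=H_n(p,q).$$

**Definition 12.** The functions $H_n(\cdot,q)$ are the *horizontal discs*, and the functions $V_n(p,\cdot)$ are the *vertical discs*.

Thus the graph of a horizontal disc consists of the final points of the trajectories with given $q_0$. The graph of a vertical disc consists of the initial points of the trajectories with given $p_n$. For $n=0$ both functions are constant.

**Lemma 13.** *In either splitting, any two trajectories $z_0,\dots,z_n$ and $z_0',\dots,z_n'$ of $F$ satisfy*

$$\|\Delta p_0\|\le M^{-1}\|\Delta q_0\|+\xi_1^{-n}\|\Delta p_n\|,\tag{4}$$

$$\|\Delta q_n\|\le\theta M\|\Delta p_n\|+\mu_1^{n}\|\Delta q_0\|.\tag{5}$$

**Proof.** Differentiate the trajectory of Lemma 11 with respect to $p$ and to $q$. Corollary 9 gives

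$$\|\partial_pV_n\|\le\xi_1^{-n},\qquad\|\partial_pH_n\|\le\theta M,\qquad\|\partial_qV_n\|\le M^{-1},\qquad\|\partial_qH_n\|\le\mu_1^n .$$

Since $\widetilde D$ is convex, the mean value inequality yields (4) and (5). ∎

The next lemma accounts for the smoothness of both manifolds and of all fibers.

**Lemma 14.** *In either splitting, the derivatives of orders $1,\dots,k+1$ of all horizontal and vertical discs have a common bound. Consequently, a sequence of discs of one kind that is bounded at one point has a subsequence converging to a $C^k$ function.*

**Proof.** By Lemma 13, the first derivatives are bounded by $M$ for horizontal discs and by $M^{-1}$ for vertical discs. Let $2\le j\le k+1$, and assume a common bound for the orders $1,\dots,j-1$.

Let $(t,r)$ stand for $(p,q)$ in the horizontal case and for $(q,p)$ in the vertical case, so that the graph of a disc is $r=w(t)$. Where $F$ maps the graph of a disc $w$ into that of a disc $\hat w$, we have

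$$F_r(t,w(t))=\hat w\big(F_t(t,w(t))\big).\tag{6}$$

Differentiate $j$ times and collect the terms that contain $D^jw$ or $D^j\hat w$. The result is

$$N\,D^jw=D^j\hat w\,[T\,\cdot\,,\dots,T\,\cdot\,]+E,\tag{7}$$

where

$$N=\partial_rF_r-D\hat w\;\partial_rF_t,\qquad T=\partial_tF_t+\partial_rF_t\;Dw .$$

The remainder $E$ is a fixed polynomial in the derivatives of $F$ of orders $1,\dots,j$ and the derivatives of $w,\hat w$ of orders $1,\dots,j-1$. Hence $\|E\|\le K$, with $K$ independent of the discs.

Let $a_n$ be the supremum of the norm of the $j$-th derivative over all discs of the given kind with index $n$. Then $a_0=0$.

*Vertical discs.* Identity (6) holds everywhere for $w=V_{n+1}(p,\cdot)$ and $\hat w=V_n(p,\cdot)$. Here $N=A_{11}-D\hat w\,A_{21}$ and $T=A_{22}+A_{21}Dw$, so $m(N)\ge\xi_2$ and $\|T\|\le\mu_1$. By (7),

$$a_{n+1}\le\xi_2^{-1}\big(\mu_1^{\,j}a_n+K\big).$$

*Horizontal discs.* Take $w=H_n(\cdot,q)$ and $\hat w=H_{n+1}(\cdot,q)$, so that $\operatorname{graph}\hat w=F(\operatorname{graph}w)\cap\widetilde D$. A point of $\operatorname{graph}\hat w$ with $\|x\|<R$ is interior to $\widetilde D$, because $f(D)$ misses $D^+$. Therefore (6) holds near its preimage in $\operatorname{graph}w$. Such points are dense in $\operatorname{graph}\hat w$. Here $N=A_{22}-D\hat w\,A_{12}$ and $T=A_{11}+A_{12}Dw$, so $\|N\|\le\mu_2$ and $m(T)\ge\xi_1$. By (7),

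$$a_{n+1}\le\xi_1^{-j}\big(\mu_2a_n+K\big).$$

In both recursions the coefficient of $a_n$ is less than one by (3), so $a_n$ is bounded. This completes the induction. The last assertion is the Arzelà–Ascoli theorem. ∎

To pass between $D$ and $\widetilde D$ we need to lift trajectories backward in time. The backward cone conditions make this possible.

**Lemma 15.** *(a) A trajectory of $f$ lifts to a trajectory of $F$ through any prescribed lift of one of its points.*

*(b) Suppose that the distance between two forward, or two backward, trajectories of $f$ tends to zero. Then they lift to trajectories of $F$ that have the same distances for all large $|n|$.*

**Proof.** (a) Forward in time we apply $F$. For a backward step, let $z,f(z)\in D$ and let $\zeta$ be a lift of $f(z)$. Lemma 11, in splitting II with $n=1$, gives a point $\tilde z\in\widetilde D$ with the same $y$ as $z$, whose image lies in $\widetilde D$ and has the same $(\lambda,x)$ as $\zeta$. The projection $z'$ of $\tilde z$ satisfies $f(z')\in J_s(f(z))$, so $z'\in J_s(z)$. As $\Delta y=0$, this forces $z'=z$. Hence $\tilde z$ is a lift of $z$, and $F(\tilde z)=\zeta$.

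(b) Lift the first trajectory to $\tilde z_n$, and let $\tilde z_n'$ be a lift of $z'_n$ nearest to $\tilde z_n$. Since $F$ is Lipschitz, $F(\tilde z_n')-\tilde z_{n+1}'\to0$. This difference is an integer vector, so it vanishes for large $|n|$. Redefine the finitely many remaining lifts using (a). ∎

## 6. Center-unstable manifold

**Lemma 16.** *$W^{cu}$ is the graph of a $C^k$ function $w^{cu}$ with Lipschitz constant $\theta L<L$, where $\theta=\mu_{s,1}/\xi_{cu,1}$.*

**Proof.** We use splitting II. Let $\widetilde W$ be the preimage of $W^{cu}$ in $\widetilde D$. By Lemma 14, a subsequence of the discs $H_n(\cdot,0)$ converges to a $C^k$ function $w:\mathbb R^c\times\overline B_u\to\overline B_s$. Each point of its graph is a limit of final points of trajectories whose lengths tend to infinity. Projecting these trajectories to the compact set $D$ and taking a diagonal subsequence, we obtain a backward trajectory. Thus $\operatorname{graph}w\subset\widetilde W$.

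By Lemma 15(a), any two points of $\widetilde W$ are final points of trajectories of $F$ of every length $n$. By (5) they satisfy

$$\|\Delta y\|\le\theta L\|\Delta(\lambda,x)\|+2R\mu_{s,1}^{\,n},$$

and the last term tends to zero. So $\widetilde W$ has at most one point over each $(\lambda,x)$. It follows that $\widetilde W=\operatorname{graph}w$ and that $w$ has Lipschitz constant $\theta L$. Since $\widetilde W$ is invariant under integer translations of $\lambda$, the function $w$ descends to $\Lambda\times\overline B_u$. ∎

**Lemma 17.** *Assertion (ii) of Theorem 5 holds.*

**Proof.** Let $z,z'\in W^{cu}$ have the same image. In either case of (ii) the backward cone implication applies and gives $z'\in J_s(z)$. By Lemma 16,

$$L\|\Delta(\lambda,x)\|\le\|\Delta y\|\le\theta L\|\Delta(\lambda,x)\|,$$

so $z=z'$. The points $z_i$, $i<0$, of a backward trajectory lie in $W^{cu}\cap f^{-1}(D)$. They are therefore determined by $z_0$. ∎

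## 7. Center-stable manifold

**Lemma 18.** *$W^{cs}$ is the graph of a $C^k$ function $w^{cs}$ with Lipschitz constant $L$.*

**Proof.** We use splitting I. The preimage $\widetilde W$ of $W^{cs}$ consists of the points that have a forward trajectory of $F$. By Lemma 14, a subsequence of the discs $V_n(0,\cdot)$ converges to a $C^k$ function $w:\mathbb R^c\times\overline B_s\to\overline B_u$. Each point of its graph is a limit of initial points of trajectories whose lengths tend to infinity, so it lies in $\widetilde W$.

By (4), any two points of $\widetilde W$ satisfy

$$\|\Delta x\|\le L\|\Delta(\lambda,y)\|+2R\,\xi_{u,1}^{-n}$$

for every $n$, and the last term tends to zero. Hence $\widetilde W=\operatorname{graph}w$, and $w$ is periodic in $\lambda$ with Lipschitz constant $L$. ∎

## 8. Normally hyperbolic manifold

**Lemma 19.** *Assertion (iii) of Theorem 5 holds.*

**Proof.** Definition 4 gives $\Lambda^*=W^{cs}\cap W^{cu}$. This set is described by the equation

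$$(x,y)=G(\lambda,x,y):=\big(w^{cs}(\lambda,y),\,w^{cu}(\lambda,x)\big).$$

By Lemmas 16 and 18,

$$\|\Delta G\|^2\le2L^2\|\Delta\lambda\|^2+L^2\|\Delta(x,y)\|^2 .$$

For each $\lambda$, the map $G(\lambda,\cdot)$ is thus a contraction of $\overline B_u\times\overline B_s$ and has a unique fixed point $\chi(\lambda)$. The same inequality gives $(1-L^2)\|\Delta\chi\|^2\le2L^2\|\Delta\lambda\|^2$.

Since $\|\partial_{(x,y)}G\|\le L<1$, the matrix $I-\partial_{(x,y)}G$ is invertible. Hence $\chi$ is $C^k$ by the implicit function theorem. The invertibility also shows that the equations defining $W^{cs}$ and $W^{cu}$ have independent differentials, which is transversality. ∎

## 9. Unstable fibers

In this section we use splitting I.

**Lemma 20.** *For $z,z'\in W^{cu}$, we have $z'\in W_z^u$ if and only if $\|\Delta z_{-n}\|=O(\xi_{u,1,P}^{-n})$.*

**Proof.** If $z'\in W^u_z$, then Corollary 10(a) gives $\|\Delta x_{-n}\|\le2R\,\xi_{u,1,P}^{-n}$, and the cone condition bounds the other coordinates.

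Conversely, lift the two backward trajectories by Lemma 15(b). Inequality (5) between the times $-n$ and $-i$ gives

$$\|\Delta(\lambda,y)_{-i}\|\le L^{-1}\|\Delta x_{-i}\|+\mu_{cs,1}^{\,n-i}\|\Delta z_{-n}\| .$$

As $n\to\infty$ the last term tends to zero, because $\mu_{cs,1}<\xi_{u,1,P}$. So $z'_{-i}\in J_u(z_{-i})$ for every $i\ge0$, first in $\widetilde D$ and hence in $D$. ∎

The condition in Lemma 20 is an equivalence relation and is unaffected by a shift of time. Therefore the fibers partition $W^{cu}$, and $f(W^u_z)\cap D=W^u_{f(z)}$ whenever $f(z)\in D$.

**Lemma 21.** *$W^u_z$ is the graph of a $C^k$ function $w_z^u$ on $\overline B_u$ with Lipschitz constant $1/L$. The value $w^u_z(x)$ is continuous in $(z,x)$.*

**Proof.** Any two points of $W^u_z$ are equivalent, so each lies in the unstable cone of the other. Thus $W^u_z$ is a graph with Lipschitz constant $1/L$ over a subset of $\overline B_u$. It remains to find in it a $C^k$ graph over the whole ball.

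Lift the backward trajectory of $z$ to $z_{-n}=(p_{-n},q_{-n})$. The graphs of the discs $H_n(\cdot,q_{-n})$ all pass through $z_0$, so by Lemma 14 a subsequence converges to a $C^k$ function $w$. Fix $x\in\overline B_u$. The trajectory $z'_{-n},\dots,z_0'$ with $q'_{-n}=q_{-n}$ and $x_0'=x$ starts in $J_u(z_{-n})$. By Corollary 10(a), $z'_{-i}\in J_u(z_{-i})$ for $0\le i\le n$. A diagonal limit of these trajectories is a backward trajectory of $(x,w(x))$ that stays in these cones. Hence $\operatorname{graph}w$ projects into $W^u_z$.

The same diagonal argument shows that the set of pairs $(z,z')$ with $z'\in W^u_z$ is compact. So the map $(z,x)\mapsto w^u_z(x)$ has a compact graph and is continuous. ∎

## 10. Stable fibers

In this section we use splitting II.

**Lemma 22.** *For $z,z'\in W^{cs}$, we have $z'\in W_z^s$ if and only if $\|\Delta z_n\|=O(\mu_{s,1}^{\,n})$.*

**Proof.** If $z'\in W^s_z$, then Corollary 10(b) gives $\|\Delta y_n\|\le2R\mu_{s,1}^{\,n}$, and the cone condition bounds the other coordinates.

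Conversely, lift the two forward trajectories by Lemma 15(b). Inequality (4) between the times $i$ and $n$ gives

$$\|\Delta(\lambda,x)_i\|\le L^{-1}\|\Delta y_i\|+\xi_{cu,1}^{-(n-i)}\|\Delta(\lambda,x)_n\| .\tag{8}$$

As $n\to\infty$ the last term tends to zero, because $\mu_{s,1}<\xi_{cu,1}$. So $z_i'\in J_s(z_i)$ for every $i\ge0$. ∎

As before, it follows that the fibers partition $W^{cs}$ and that $f(W^s_z)\subset W^s_{f(z)}$.

**Lemma 23.** *$W^s_z$ is the graph of a $C^k$ function $w^s_z$ on $\overline B_s$ with Lipschitz constant $1/L$. The value $w^s_z(y)$ is continuous in $(z,y)$.*

**Proof.** Any two points of $W^s_z$ are equivalent, so $W^s_z$ is a graph with Lipschitz constant $1/L$ over a subset of $\overline B_s$.

Lift the forward trajectory of $z$ to $z_n=(p_n,q_n)$. The graphs of the discs $V_n(p_n,\cdot)$ all pass through $z_0$, so by Lemma 14 a subsequence converges to a $C^k$ function $w$. Fix $y\in\overline B_s$. For the trajectory $z_0',\dots,z_n'$ with $y_0'=y$ and $p_n'=p_n$, the last term of (8) vanishes. Thus $z_i'\in J_s(z_i)$ for $0\le i\le n$. Passing to the limit, we see that $(w(y),y)$ projects into $W^s_z$. So $W^s_z$ is the projection of $\operatorname{graph}w$.

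Continuity follows because the set of pairs $(z,z')$ with $z'\in W_z^s$ is compact. ∎

Lemmas 16–19 give assertions (i)–(iii), and Lemmas 20–23 give (iv) and (v). This proves Theorem 5.

**Remark 24.** The discs do not depend on $M$, and the estimates in Lemma 13 use only $\mu_1<\xi_1$. They therefore hold for every slope $M$ for which this inequality is true. Passing to the limit in the discs gives the sharper Lipschitz constants of [2, Theorems 17–20].

## Appendix A. Proof of Lemma 11

We begin with splitting I, where the data are $q_0=(\lambda_0,y_0)$ and $x_n$.

*Uniqueness.* Two trajectories with the same $q_0$ start in each other's unstable cones. By Corollary 10(a) they stay there, and $\|\Delta x_n\|\ge\xi_{u,1,P}^{\,n}\|\Delta x_0\|$. So there is at most one solution. Moreover, $x_0$ ranges over a compact ball, and a limit of trajectories is a trajectory. Hence the set of data admitting a solution is closed, and the solution is continuous on it.

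*Existence.* The case $n=0$ is trivial. Assume existence for $n$. By closedness, it suffices to solve the problem for $n+1$ when $y_0\in B_s$ and $x_{n+1}\in B_u$.

For $x\in\overline B_u$, let $b(x)$ be the projection to $D$ of the final point of the trajectory with data $q_0$ and $x_n=x$. By the preceding paragraph, $b$ is continuous and takes values in $U=J_u(b(0))\cap D$. Its $y$-coordinate lies in $B_s$: for $n=0$ by the choice of $y_0$, and for $n\ge1$ because $f(D)$ misses $D^+$. Thus $b(\partial B_u)\subset U\cap D^-$. Let $h_\alpha$ and $S$ be given by Definition 3 for this $U$.

Consider the sphere $\Sigma=\overline B_u/\partial B_u$, with base point $*$. Define $\rho(\lambda,x,y)=x$ if $(x,y)\in B_u\times B_s$, and $\rho=*$ otherwise. As a map into $\Sigma$, $\rho$ is continuous outside $D^+$. By Definition 3, the maps

$$g_\alpha=\rho\circ h_\alpha\circ b$$

are jointly continuous and send $\partial B_u$ to $*$. They therefore form a homotopy of maps $\Sigma\to\Sigma$.

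The only preimage of $0$ under $g_1$ is $0$, and near this point $g_1$ is the invertible linear map $S$. So $\deg g_0=\deg g_1=\pm1$, and $g_0$ is onto. This means that every $x_{n+1}\in B_u$ is the $x$-coordinate of a point $f(b(x))\in D$, which completes the induction.

*Smoothness.* By Corollary 9(a), the derivative of $x_n$ with respect to $x_0$ at fixed $q_0$ is invertible. The solution is continuous, so it coincides locally with the $C^{k+1}$ solution given by the implicit function theorem.

*Splitting II.* Fix $y_0$ and $x_n$. By what we have proved, the trajectories with these values are parameterized by $\lambda_0\in\mathbb R^c$. Put $g(\lambda_0)=\lambda_n$. A variation of $\lambda_0$ has $\dot y_0=0$ and $\dot x_n=0$, so Corollary 9(a) in splitting II gives

$$\|\dot\lambda_n\|=\|(\dot\lambda_n,\dot x_n)\|\ge\xi_{cu,1}^{\,n}\|\dot\lambda_0\| .$$

By Hadamard's theorem, $g$ is a diffeomorphism of $\mathbb R^c$. Hence $(\lambda_n,x_n,y_0)$ determines exactly one $\lambda_0$, and the dependence is $C^{k+1}$ by the implicit function theorem. ∎

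## Appendix B. Proof of Remark 6

Fix a splitting and a kind of disc, and take $j=k+1$. Solving (7) for the disc with the larger index gives

$$D^jw_{n+1}(t)=\mathcal L(t)\,D^jw_n(\tau(t))+\mathcal E(t),\qquad\|\mathcal L(t)\|\le\kappa<1 .$$

For vertical discs, $\kappa=\mu_1^j/\xi_2$ and $D\tau=T$. For horizontal discs, $\kappa=\mu_2/\xi_1^j$ and $D\tau=T^{-1}$. In particular, all the maps $\tau$ have a common Lipschitz constant $\ell>0$.

The functions $\mathcal L$ and $\mathcal E$ are polynomials in the bounded matrix $N^{-1}$ or $T^{-1}$, the derivatives of $F$ of orders $1,\dots,k+1$, and the derivatives of the discs of orders $1,\dots,k$. By Lemma 14 and the periodicity of $D^{k+1}F$, they have a modulus of continuity common to all discs.

Let $\omega(\delta)$ be the supremum of $\|D^jw(t)-D^jw(t')\|$ over all discs $w$ of the given kind and all $\|t-t'\|\le\delta$. It is nondecreasing in $\delta$ and finite by Lemma 14. The displayed identity gives

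$$\omega(\delta)\le\kappa\,\omega(\ell\delta)+o(1)\qquad(\delta\to0),$$

so $\omega(0+)=0$. The derivatives of order $k+1$ are thus equicontinuous, and the limits in Lemma 14 are $C^{k+1}$. The proof of Lemma 19 then shows that $\chi$ is $C^{k+1}$ as well. ∎

## Appendix C. Verification of Example 7

Put $\sigma=\cos2\pi\lambda$ and $\psi=\frac12\cos4\pi\lambda$, so that $v=x+R\psi$. We first show that for small $R$

$$\phi'+v\sigma'\ge R\quad\text{on }D.\tag{9}$$

For $\lambda\in[0,\frac12]$ and $t=\sin2\pi\lambda$ we have

$$-v\sigma'\le2\pi Rt\big(\tfrac32-t^2\big)\le\sqrt2\,\pi R<5R .$$

The bound $5R$ persists on a neighborhood of $[0,\frac12]$ that does not depend on $R$, and $\phi'\ge6R$. Outside this neighborhood $\beta$ has a positive lower bound, while $v\sigma'=O(R)$. This proves (9).

*Rate conditions.* We have $\mu_{s,1}=\mu_{s,2}=0$ and

$$\frac{\partial f_{(\lambda,x)}}{\partial(\lambda,x)}=\begin{pmatrix}\phi'+v\sigma'+R\psi'\sigma&\sigma\\ \gamma R\psi'&\gamma\end{pmatrix}.$$

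Evaluate the entries at arbitrary, possibly different, points of one set $P(z)$. By (9) and the bounds $|\sigma'|,|\psi'|\le2\pi$ and $|\psi''|\le8\pi^2$, the determinant is at least $\gamma R(1-12\pi^2R_\Lambda)>0$. So the three constants $\xi$ of splitting II are positive. In splitting I, $\mu_{cs,1}$ does not depend on $\gamma$, and

$$\xi_{u,1}=\xi_{u,1,P}=\gamma(1-4\pi R),\qquad\xi_{u,2}\ge\gamma-\tfrac12,\qquad\mu_{cs,2}\le\mu_{cs,1}+4\pi R\gamma .$$

Thus (1) and (2) hold for small $R$ and large $\gamma$.

*Covering conditions.* The set $f_\lambda(U)$ has diameter $O(R)$. Take $\lambda^*=f_\lambda(z)$ and the straight-line homotopy to $(\lambda^*,\gamma x,0)$. Its $y$-component is zero. For $|x|=R$ its $x$-component has modulus at least $\gamma R/2>R$.

*Backward cone conditions.* Since $f_y=0$, the relation $f(z')\in J_s(f(z))$ means $f(z')=f(z)$. If this point lies in $D$, the common value of $v$ satisfies $|v|\le R/\gamma\le R/2$. Such a value is attained in $D$ over every $\lambda$. By (9), the degree-one circle map $\phi+v\sigma$ is then injective. Hence $z$ and $z'$ have the same $(\lambda,x)$, and $z'\in J_s(z)$. ∎
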